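\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The price of being autonomous: exact costs of control for molecular copying and Szilard's engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A computer inside a cell has no experimenter to run it. If its operations must occur in sequence, other molecules must set that sequence, and they are as exposed to thermal noise as the bits they control. Most limits on the cost of computation leave this part of the machine out of the account.

Ouldridge, Brittain and ten Wolde \cite{OBW} described a molecular Szilard engine in which the data, the memory and the supply of work are all explicit. Measurement costs $k_{\rm B}T\ln2$, and feedback recovers all of it. An outside agent is still needed to present a long series of fuel buffers, infinitely slowly and without looking at the bits. The authors closed by asking whether one subsystem can effectively supply such a protocol to another, and whether the resulting autonomous machine can rival external control, particularly in finite time.

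Here we answer these questions for every finite Markov controller that, like their agent, receives no feedback from the bits. We measure free energies in units of $k_{\rm B}T$. Suppose that in each cycle the probability that memory and data agree rises from $1/2$ to $1-\epsilon$ and returns, with $0<\epsilon<1/2$. Let the controller consume free energy $A$ per cycle, and let the bits flip $n$ times per cycle on average. We prove that the net chemical work per cycle done on the bits obeys
\begin{equation}
w\;\geq\;L^2\,\eta(A)+2\Delta\artanh\frac{\Delta}{n},
\qquad \Delta=1-2\epsilon,\qquad L=\arcsin\Delta,
\label{eq:main}
\end{equation}
where the decreasing function $\eta$, with $\eta(0)=1$, is given parametrically by
\begin{equation}
A=2a\tanh(a/2),\qquad \eta=\frac{\tanh(a/2)}{a/2},\qquad a\geq0.
\label{eq:eta}
\end{equation}
The second term of Eq.~\ref{eq:main} is the known optimum under external control. The first is the additional price of autonomy, and it is exact: for every $A$ and $\epsilon$, an explicit reaction network with fixed buffers comes arbitrarily close to it as $n\to\infty$.

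It follows that the least total dissipation of a cycle tends to $(\pi^2/4)k_{\rm B}T$ for a perfect copy. The best controller for a single device consumes no fuel at all, and driving it pays only once five or more such devices share it. If we count only net turns of Szilard's cycle, subtracting those run backwards, the least dissipation is $2\pi k_{\rm B}T$.

We begin with the thermodynamic setting and with earlier work on the cost of control. We then build the autonomous engine, prove that no other controller does better, and draw out the consequences.

\section{Basic thermodynamics of a controlled device}
\label{sec:basic}

This section fixes the class of machines to which Eq.~\ref{eq:main} applies, and collects some standard tools.

\subsection{Device, controller and fuel}

The {\it device} consists of a memory molecule $X/X^*$ and a data molecule $Y/Y^*$. Its four states $s$ have equal chemical free energy. The bits {\it agree} in $(X,Y)$ and $(X^*,Y^*)$. Each reaction of the device flips one bit and has a microscopic reverse. The logarithm of the ratio of forward and reverse rates is the chemical work drawn from the fuel buffers.

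The {\it controller} is a Markov jump process on finitely many states $c$. It may have any topology, including parallel channels, and every jump $e$ has a reverse $\bar e$. The rates of the device may depend on $c$ in any way, through catalysis. The rates of the controller do not depend on $s$, which is the autonomous form of the ban on external feedback in \cite{OBW}. All rates are constant in time. We take the joint process to be irreducible and in its steady state, and we assume no separation of time scales.

Let $j_e$ be the mean number of jumps $e$ per unit time. The controller consumes free energy at the rate
\begin{equation}
\sigma_{\rm C}=\sum_e j_e\ln\frac{j_e}{j_{\bar e}},
\label{eq:sigmaC}
\end{equation}
where the sum runs over directed jumps. We write $P_c(s)$ for the distribution of the device given $c$, and $p_c$ for the corresponding probability of agreement.

\subsection{What counts as a cycle}

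A copy is useful only if something signals when it can be read. We therefore require a non-empty set $\mathcal R$ of {\it ready} controller states, in each of which $p_c\geq1-\epsilon$. We also require a non-empty set $\mathcal B$ of {\it blank} states, in each of which $p_c\leq1/2$. A {\it cycle} is a journey of the controller from $\mathcal B$ to $\mathcal R$ and back.

If cycles occur at rate $\nu$, and the buffers do net chemical work on the device at rate $\dot W$, then
\begin{equation}
A=\sigma_{\rm C}/\nu,\qquad w=\dot W/\nu.
\end{equation}
Both quantities include the cost of abortive journeys. The total entropy production per cycle is $A+w$. The number $n$ is the cycle time $1/\nu$ multiplied by the mean rate of bit flips, so it measures the duration of a cycle on the device's own time scale.

\subsection{Chemical work and the learning rate}

Consider a device reaction $s\rightleftharpoons s'$ in controller state $c$, with stationary fluxes $v^+$ and $v^-$. Each forward event draws work $\ln(v^+/v^-)+\ln P_c(s')-\ln P_c(s)$. Summing over all reactions and controller states gives
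\begin{equation}
\dot W=\sigma_{\rm D}+\sum_{c,s}R_c(s)\ln P_c(s),
\qquad
\sigma_{\rm D}=\sum(v^+-v^-)\ln\frac{v^+}{v^-}\geq0,
\end{equation}
where $R_c(s)$ is the net flux into $(c,s)$ due to device reactions. In the steady state, controller jumps carry this flux away:
\begin{equation}
R_c(s)=\sum_{e:\,c\to c'}\big[j_eP_c(s)-j_{\bar e}P_{c'}(s)\big].
\label{eq:balance}
\end{equation}
Substituting, and writing $D(P\|P')=\sum_sP(s)\ln[P(s)/P'(s)]$, we obtain
\begin{equation}
\dot W=\ell+\sigma_{\rm D},
\qquad
\ell=\sum_c\sum_{e:\,c\to c'}j_e\,D(P_c\|P_{c'}).
\label{eq:split}
\end{equation}
This decomposition is well known, and $\ell$ is called the learning rate \cite{BHS,HE}. Fast device reactions can make $\sigma_{\rm D}$ small. They cannot remove $\ell$, because a jump of the controller leaves the device in a distribution suited to the previous state.

\subsection{The logarithmic mean}

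For two opposing fluxes $\alpha,\beta>0$ with $f=\ln(\alpha/\beta)$, define
\begin{equation}
\Lambda(\alpha,\beta)=\frac{\alpha-\beta}{f}=\int_0^1\alpha^t\beta^{1-t}\,{\rm d}t,
\qquad
\phi(f)=\frac f2\coth\frac f2,
\label{eq:logmean}
\end{equation}
with the values at $f=0$ fixed by continuity. Then
\begin{equation}
\alpha=\Lambda\,[\phi(f)+f/2],\qquad \beta=\Lambda\,[\phi(f)-f/2].
\label{eq:fluxes}
\end{equation}
Eq.~\ref{eq:eta} becomes $A=a^2/\phi(a)$ and $\eta=1/\phi(a)$. The partial fraction expansion
\begin{equation}
\phi(f)=1+\sum_{m\geq1}\frac{2f^2}{f^2+4\pi^2m^2}
\label{eq:series}
\end{equation}
shows that $1\leq\phi(f)\leq1+f^2/12$, and that $\phi(\sqrt y)$ is increasing and concave in $y$. As a function of $f$, however, $\phi$ is convex, since $\phi''=(\phi-1)/[2\sinh^2(f/2)]$.

\section{A history of the cost of control}

The classical approach treats the protocol as free and asks only what the driven system dissipates. For slow or finely stepped protocols, the answer is a squared thermodynamic length divided by the duration or the number of steps \cite{SB,Crooks}. Optimal transport later supplied results at any speed \cite{Dechant,VS}. To move a distribution through a Wasserstein distance $z$ on the graph of allowed jumps, using $n$ jumps on average, the least entropy production is
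\begin{equation}
h_n(z)=2z\artanh(z/n).
\end{equation}
Kamijima, Funo and Sagawa review this formula and extend it to measurement and feedback \cite{KFS}. Our cycle has two legs of length $\Delta/2$, so its optimal cost under external control is $h_n(\Delta)$.

In 2015, Machta included the cost of moving the control parameter \cite{Machta}. He considered a system that hops along a line of reservoirs and equilibrates between hops. Expanding in the step size, he found that directed motion through a Fisher distance $L$ dissipates at least $2L$, however slow it is. He also noted that this cost grows as the square root of the system size, and that unbiased hopping is itself dissipative. Bryant and Machta extended the analysis to finite speed within linear response, for a control parameter drifting and diffusing around a loop \cite{BM}. These two papers are the closest to ours, and the ring in Section~\ref{sec:ring} adapts their design. They optimise over one-dimensional controllers and count only net displacement.

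Other authors have treated related problems. Barato and Seifert derived second laws for general controllers, including those that feel the system \cite{BS}. Noisy protocols have been studied in classical \cite{LCS} and quantum \cite{MMN} settings, and finite-time bounds have been found for a particular autonomous information machine \cite{CCM}. On the biochemical side, Ouldridge, Govern and ten Wolde analysed an autonomous copying network with no controller \cite{OGW}. For unbiased data it costs $(\tfrac12-\epsilon)\ln[(1-\epsilon)/\epsilon]$ per copy, which diverges as $\epsilon\to0$.

To our knowledge, the least cost of a completed cycle, taken over all controller networks, has not been determined. The difficulty is that circulating currents can raise the rate of journeys between two sets of states, and a general network can contain many such currents. The Dirichlet principle for these rates \cite{DS} has a non-reversible extension \cite{GL}, and the speed-up of a reference process by driving can be bounded thermodynamically \cite{KL,SF}. We will need a different inequality, which is sharp in the two quantities that a controller pays for.

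\section{Implementing an autonomous Szilard engine with molecular reactions}
\label{sec:ring}

\subsection{A ring of catalysts}

Let the controller be one molecule with conformations $C_0,\dots,C_{2N-1}$ arranged in a ring, with indices taken modulo $2N$. All forward rates are equal, as are all backward rates, and a fuel supplies free energy $a/N$ per forward step. Each state has probability $1/(2N)$. The forward and backward fluxes on each link satisfy $\alpha/\beta=e^{a/N}$. We take $\mathcal B=\{0\}$ and $\mathcal R=\{N\}$.

The controller can reach $N$ from $0$ along either arm of the ring. With $J=\alpha-\beta$, the gambler's ruin formula gives a rate $J/(1-e^{-a})$ with the bias and $J/(e^a-1)$ against it. Since $\sigma_{\rm C}=2aJ$,
\begin{equation}
\nu=J\coth\frac a2=\frac{2\Lambda(\alpha,\beta)\,\phi(a)}{N},
\qquad
A=2a\tanh\frac a2.
\label{eq:ringrate}
\end{equation}
The second expression for $\nu$ also holds at $a=0$.

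We use the reactions of \cite{OBW}, with $C_c$ as an additional catalyst. In the measuring states $1\leq c\leq N$,
\begin{equation}
\begin{aligned}
X+F_{1,c}^*+Y+C_c&\rightleftharpoons X^*+F_{1,c}+Y+C_c,\\
X+F_{2,c}^*+Y^*+C_c&\rightleftharpoons X^*+F_{2,c}+Y^*+C_c.
\end{aligned}
\label{eq:measure}
\end{equation}
In the remaining, exploiting, states,
\begin{equation}
\begin{aligned}
Y+G_{1,c}^*+X+C_c&\rightleftharpoons Y^*+G_{1,c}+X+C_c,\\
Y+G_{2,c}^*+X^*+C_c&\rightleftharpoons Y^*+G_{2,c}+X^*+C_c.
\end{aligned}
\label{eq:exploit}
\end{equation}
Every fuel is present at all times, at a fixed concentration. The copy is persistent: the bits have no interaction energy, and the memory is frozen whenever the data can change.

We can also make a pure {\it copier}, by using Eq.~\ref{eq:measure} in every state except $0$. Each of its cycles copies frozen data and then undoes the copy, and the data are refreshed in the blank state. The next two subsections apply to both machines.

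\subsection{Choosing the buffers}

Rather than solve for the steady state, we prescribe it and then choose the fuels. Let
\begin{equation}
p_c=\frac{1+\sin\theta_c}{2},\qquad \theta_c=\frac LN\min(c,2N-c),
\end{equation}
so that $p_0=1/2$ and $p_N=1-\epsilon$. Give each agreeing state conditional probability $p_c/2$, and each disagreeing state $(1-p_c)/2$. Write $\delta_c=p_{c+1}-p_c$. By Eq.~\ref{eq:balance}, the net chemical flux towards agreement in state $c$ must be
\begin{equation}
r_c=\alpha\delta_{c-1}-\beta\delta_c=J\delta_{c-1}+\beta(\delta_{c-1}-\delta_c).
\label{eq:rc}
\end{equation}
Let $z=\sum_c|r_c|/\nu$, take any $n>z$, and set $t_c=n|r_c|/z$. By mass action, the four fuel concentrations of state $c$ set its four rates independently. We choose them so that the active bit flips towards and away from agreement at the rates
\begin{equation}
k_c^+=\frac{N(t_c+r_c)}{1-p_c},\qquad k_c^-=\frac{N(t_c-r_c)}{p_c}.
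\end{equation}
The two fluxes are then $(t_c\pm r_c)/2$, so the prescribed distribution is exactly stationary. Since $r_N>0>r_0$, both bits can flip and the process is irreducible. The number of flips per cycle is $\sum_ct_c/\nu=n$, and
\begin{equation}
\sigma_{\rm D}=\sum_c2|r_c|\artanh\frac{|r_c|}{t_c}=\nu\,h_n(z).
\end{equation}

\subsection{The cost of a cycle}

Let $u_c=\ln[p_c/(1-p_c)]$. Pairing each link with its mirror image on the other arm, Eq.~\ref{eq:split} gives
\begin{equation}
\ell=\frac{\alpha+\beta}{N}\,Q_N,\qquad Q_N=N\sum_{c=0}^{N-1}\delta_c\,(u_{c+1}-u_c).
\end{equation}
Using Eqs.~\ref{eq:fluxes} and \ref{eq:ringrate}, we find the exact cost
\begin{equation}
w=Q_N\,\phi(a/N)\,\eta(A)+h_n(z).
\label{eq:ringcost}
\end{equation}
Since ${\rm d}p/{\rm d}\theta=\tfrac12\cos\theta$ and ${\rm d}u/{\rm d}\theta=2/\cos\theta$ are smooth on $[0,L]$ and have product one, $Q_N\to L^2$ as $N\to\infty$.

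It remains to bound $z$. Around the ring, $\delta_c$ falls monotonically from $\delta_0$ to $-\delta_0$ and then jumps back. Hence $\sum_c|\delta_{c-1}-\delta_c|=4\delta_0\leq2L/N$, while $\sum_c|\delta_c|=\Delta$. We also have $J\leq\nu$ and $\beta\leq\Lambda(\alpha,\beta)=N\nu\eta/2$. Eq.~\ref{eq:rc} then gives $z\leq\Delta+L\eta$. Therefore, whenever $n>\Delta+L\eta(A)$,
\begin{equation}
\limsup_{N\to\infty}w\;\leq\;L^2\eta(A)+h_n\big(\Delta+L\eta(A)\big).
\label{eq:upper}
\end{equation}
The last term vanishes as $n\to\infty$, which establishes the sharpness claimed for Eq.~\ref{eq:main}.

Small rings already do well. For $\epsilon=0.01$ the limit is $L^2\approx1.88$, and a four-state ring has $Q_2\approx2.02$. The two-state value, $Q_1=(\tfrac12-\epsilon)\ln[(1-\epsilon)/\epsilon]$, coincides with the divergent cost found in \cite{OGW}. Adding controller states removes that divergence, because $L^2<\pi^2/4$ for every $\epsilon$.

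\subsection{Recovering the externally driven engine}

For the Szilard engine with $a>0$ and $N\geq2$, the net rate of measure-then-exploit turns is $J$. As $n\to\infty$, a flip towards agreement in state $c$ draws work $\ln(k^+_c/k^-_c)\to u_c$. Write $r_c=K_c-K_{c-1}$, with $K_c=Jp_c-\beta\delta_c$. Summing by parts and using $u_0=0$, the measuring fuels do work at the rate
\begin{equation}
\sum_{c=1}^Nr_cu_c=K_Nu_N-\sum_{c=0}^{N-1}K_c(u_{c+1}-u_c).
\end{equation}
Now let $N\to\infty$, so that $\beta/(NJ)\to1/a$, $N\delta_N\to-L\sqrt{\epsilon(1-\epsilon)}$ and $\ell/J\to2L^2/a$. The work per net turn drawn from the $F$ fuels, and that delivered to the $G$ fuels, tend to
\begin{equation}
W_{\rm in}=I+\frac{\chi+L^2}{a},\qquad W_{\rm out}=I+\frac{\chi-L^2}{a}.
\label{eq:inout}
\end{equation}
Here $I=\int_{1/2}^{1-\epsilon}u\,{\rm d}p=\ln2+\epsilon\ln\epsilon+(1-\epsilon)\ln(1-\epsilon)$ is the mutual information of the copy, and $\chi=L\sqrt{\epsilon(1-\epsilon)}\ln[(1-\epsilon)/\epsilon]$. As $\epsilon\to0$, the two works become $\ln2\pm\pi^2/(4a)$. The reversible engine of \cite{OBW} is the limit $a\to\infty$, in which the controller's own consumption diverges.

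\section{Bounding the cost of an arbitrary controller}
\label{sec:bound}

We now prove Eq.~\ref{eq:main} for any machine of the kind defined in Section~\ref{sec:basic}. We first bound $\ell$ by the power dissipated in a resistor network whose conductances are logarithmic means. The central step is to show that this power cannot rise when a controller state is eliminated, however far the controller is from equilibrium. Eliminating all intermediate states then leaves only direct links between blank and ready states, which are easy to optimise.

\subsection{The cost of a single link}

The map $P\mapsto2\sqrt P$ sends distributions to a sphere of radius 2. A curve $P_t$ has speed $\|\dot P_t\|=[\sum_s\dot P_t(s)^2/P_t(s)]^{1/2}$ on this sphere. Its length is at least the Fisher--Rao distance between its ends,
\begin{equation}
d(P,P')=2\arccos\sum_s\sqrt{P(s)P'(s)}.
\end{equation}
Suppose that $P$ and $P'$ have agreement probabilities $p=(1+\sin\theta)/2$ and $p'=(1+\sin\theta')/2$, with angles in $[-\pi/2,\pi/2]$. The Cauchy--Schwarz inequality gives
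\begin{equation}
\sum_s\sqrt{P(s)P'(s)}\leq\sqrt{pp'}+\sqrt{(1-p)(1-p')}=\cos\frac{\theta-\theta'}{2}.
\end{equation}
Every ready distribution is therefore at distance at least $L$ from every blank one.

Take a link between $c$ and $c'$ with fluxes $\alpha=j_e$ and $\beta=j_{\bar e}$. For $0\leq t\leq1$, define
\begin{equation}
m_t(s)=(1-t)\alpha P_c(s)+t\beta P_{c'}(s),\qquad \mu_t=(1-t)\alpha+t\beta,\qquad P_t=m_t/\mu_t.
\end{equation}
Because $\sum_s\dot P_t(s)=0$,
\begin{equation}
\sum_s\frac{\dot m_t(s)^2}{m_t(s)}=\frac{\dot\mu_t^2}{\mu_t}+\mu_t\|\dot P_t\|^2.
\end{equation}
Both $m_t$ and $\mu_t$ are linear in $t$. The left side thus integrates to $\sum_s(m_0-m_1)\ln(m_0/m_1)$, and the first term on the right to $(\alpha-\beta)\ln(\alpha/\beta)$. Taking the difference, and applying Cauchy--Schwarz again,
\begin{equation}
\alpha D(P_c\|P_{c'})+\beta D(P_{c'}\|P_c)=\int_0^1\mu_t\|\dot P_t\|^2\,{\rm d}t
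\geq\frac{\big(\int_0^1\|\dot P_t\|\,{\rm d}t\big)^2}{\int_0^1{\rm d}t/\mu_t}
\geq\Lambda(\alpha,\beta)\,d(P_c,P_{c'})^2.
\end{equation}
Define the potential $\psi_c=\min_{b\in\mathcal B}d(P_c,P_b)$. It vanishes on $\mathcal B$, is at least $L$ on $\mathcal R$, and satisfies $|\psi_c-\psi_{c'}|\leq d(P_c,P_{c'})$. Summing over undirected links,
\begin{equation}
\ell\;\geq\;\mathcal E\equiv\sum_{\rm links}\Lambda(j_e,j_{\bar e})\,(\psi_c-\psi_{c'})^2.
\label{eq:dirichlet}
\end{equation}

\subsection{Eliminating a state}

A path $\gamma$ is a sequence of jumps $e_1,\dots,e_k$ through intermediate states $c_1,\dots,c_{k-1}$. If $Z_c$ is the total flux out of $c$, the controller performs $\gamma$ at the rate
\begin{equation}
j_\gamma=\frac{j_{e_1}\cdots j_{e_k}}{Z_{c_1}\cdots Z_{c_{k-1}}}.
\label{eq:pathflux}
\end{equation}
We write $\bar\gamma$ for the reversed path.

Let $U\supseteq\mathcal B\cup\mathcal R$ be a set of retained states. A $U$-path joins two distinct states of $U$ without visiting $U$ in between. We will maintain a partition of the $U$-paths into finitely many {\it bundles}. All paths in a bundle have the same start and end, and reversal maps bundles to bundles. The flux of a bundle is the sum of its $j_\gamma$. A bundle and its reverse form a link, and $\mathcal E$ is defined for these links as in Eq.~\ref{eq:dirichlet}. Initially $U$ contains every state, and each bundle is a single jump.

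Now remove a state $v\notin\mathcal B\cup\mathcal R$ from $U$. Label its links by $i$, with inward fluxes $\alpha_i$ and outward fluxes $\beta_i$. Arrivals from the rest of $U$ alternate with departures, so $\sum_i\alpha_i=\sum_i\beta_i\equiv Z$. A new path through $v$ arrives along some link $i$, returns to $v$ any number of times, and leaves along a link $m$ with a different far end. We collect these paths into a bundle $(i,m)$. By the Markov property its flux is $\alpha_i\beta_m/Z$, and its reverse is $(m,i)$. Links that do not touch $v$ are kept. This is the usual decimation of a Markov chain \cite{PPRV,Jia}, except that we do not merge parallel links.

We claim that {\it this operation never increases $\mathcal E$}. Set
\begin{equation}
\omega_i=\Lambda(\alpha_i,\beta_i),\qquad f_i=\ln(\alpha_i/\beta_i),\qquad \phi_i=\phi(f_i).
\end{equation}
By Eq.~\ref{eq:fluxes}, the balance of fluxes at $v$ reads
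\begin{equation}
\sum_i\omega_if_i=0,\qquad Z=\sum_i\omega_i\phi_i.
\label{eq:kirchhoff}
\end{equation}
Since $\phi$ is convex and $\phi(0)=1$, the function $q(f)=[\phi(f)-1]/f$, with $q(0)=0$, is non-decreasing. Writing $q_i=q(f_i)$, the symmetric coefficients
\begin{equation}
\kappa_{im}=\frac{q_i-q_m}{f_i-f_m}
\end{equation}
are therefore non-negative. When $f_i=f_m$, this quotient and the one below are understood as limits. By Eq.~\ref{eq:fluxes}, the new link has conductance
\begin{equation}
\Lambda\Big(\frac{\alpha_i\beta_m}{Z},\frac{\alpha_m\beta_i}{Z}\Big)=\frac{\omega_i\omega_m}{Z}H_{im},
\qquad
H_{im}=\frac{f_i\phi_m-f_m\phi_i}{f_i-f_m}=1-f_if_m\kappa_{im}.
\end{equation}
Moreover, $\phi_m-H_{im}=f_m(q_m+f_i\kappa_{im})=f_m(q_i+f_m\kappa_{im})$. We multiply by $\omega_m$ and sum over $m$. The term in $q_i$ vanishes by Eq.~\ref{eq:kirchhoff}, leaving
\begin{equation}
Z-\sum_m\omega_mH_{im}=\sum_m\omega_mf_m^2\kappa_{im}.
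\end{equation}
Let $x_i$ be the potential at the far end of link $i$, minus $\psi_v$. Pairs with the same far end have $x_i=x_m$, so they can be included in the sum over new links without changing it. We obtain
\begin{align}
Z(\mathcal E_{\rm before}-\mathcal E_{\rm after})
&=Z\sum_i\omega_ix_i^2-\frac12\sum_{i,m}\omega_i\omega_mH_{im}(x_i-x_m)^2\nonumber\\
&=\sum_{i,m}\omega_i\omega_m\big[\kappa_{im}f_m^2x_i^2+(1-f_if_m\kappa_{im})x_ix_m\big]\nonumber\\
&=\Big(\sum_i\omega_ix_i\Big)^2+\frac12\sum_{i,m}\omega_i\omega_m\kappa_{im}(f_mx_i-f_ix_m)^2\;\geq\;0,
\label{eq:squares}
\end{align}
which proves the claim. At equilibrium all $f_i$ vanish, and Eq.~\ref{eq:squares} reduces to the star--mesh identity of circuit theory.

\subsection{Summing over passages}

We repeat the elimination until $U=\mathcal B\cup\mathcal R$, and call a $U$-path from $\mathcal B$ to $\mathcal R$ a {\it passage}. Each link made of passages spans a potential difference of at least $L$. H\"older's inequality, applied to the integral in Eq.~\ref{eq:logmean}, shows that its conductance is at least the sum of $\Lambda(j_\gamma,j_{\bar\gamma})$ over its passages. Define
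\begin{equation}
\omega_\gamma=\Lambda(j_\gamma,j_{\bar\gamma}),\qquad S_\gamma=\ln(j_\gamma/j_{\bar\gamma}),\qquad \Omega=\sum_{\rm passages}\omega_\gamma.
\end{equation}
Eqs.~\ref{eq:dirichlet} and \ref{eq:squares} then give
\begin{equation}
\ell\geq L^2\,\Omega.
\label{eq:ellOmega}
\end{equation}

To bound $\sigma_{\rm C}$, cut the controller's trajectory at every visit to $\mathcal B\cup\mathcal R$. Each jump lies in exactly one piece. By Eq.~\ref{eq:pathflux}, $S_\gamma$ is the sum of $\ln(j_e/j_{\bar e})$ along $\gamma$. Eq.~\ref{eq:sigmaC} is therefore the sum of $j_\gamma S_\gamma$ over all possible pieces, and this sum converges absolutely because the total jump rate is finite. A piece and its reverse together contribute $(j_\gamma-j_{\bar\gamma})S_\gamma\geq0$. Keeping only the passages and their reverses,
\begin{equation}
\sigma_{\rm C}\geq\sum_{\rm passages}\omega_\gamma S_\gamma^2.
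\label{eq:sigmaOmega}
\end{equation}

Outward and return journeys alternate, so $\nu=\sum j_\gamma=\sum j_{\bar\gamma}$. By Eq.~\ref{eq:fluxes},
\begin{equation}
\nu=\sum_{\rm passages}\omega_\gamma\,\phi(S_\gamma),\qquad \sum_{\rm passages}\omega_\gamma S_\gamma=0.
\label{eq:nuOmega}
\end{equation}
Since $\phi(\sqrt y)$ is concave and increasing, Jensen's inequality and Eq.~\ref{eq:sigmaOmega} yield
\begin{equation}
\nu\leq\Omega\,\phi\big(\sqrt{\sigma_{\rm C}/\Omega}\big)=\Omega+\sum_{m\geq1}\frac{2\sigma_{\rm C}\Omega}{\sigma_{\rm C}+4\pi^2m^2\Omega}.
\label{eq:ratebound}
\end{equation}
The right side is strictly increasing in $\Omega$. Because $\sigma_{\rm C}=\nu a^2/\phi(a)$, it equals $\nu$ at $\Omega=\nu/\phi(a)$. Hence $\Omega\geq\nu\eta(A)$, and Eq.~\ref{eq:ellOmega} becomes
\begin{equation}
\ell/\nu\geq L^2\eta(A).
\label{eq:first}
\end{equation}

\subsection{Adding the cost of finite time}

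Let $r_c$ again denote the net chemical flux towards agreement in state $c$. Summing Eq.~\ref{eq:balance} over the agreeing states gives $r_c=\sum_{e:\,c\to c'}(j_ep_c-j_{\bar e}p_{c'})$, and so $\sum_cr_c=0$. Let $g_c$ be the probability that the controller, started at $c$, reaches $\mathcal R$ before $\mathcal B$; this is the committor of transition path theory \cite{MSV}. Rearranging,
\begin{equation}
\sum_cg_cr_c=\sum_cp_c\sum_{e:\,c\to c'}j_e(g_c-g_{c'}).
\end{equation}
The inner sum vanishes outside $\mathcal B\cup\mathcal R$, where $g_c$ equals its own average over the next jump. For $c\in\mathcal R$ it is the rate of return journeys starting at $c$, and these rates add up to $\nu$. For $c\in\mathcal B$ it is minus the rate of passages starting at $c$. Using $|2g_c-1|\leq1$,
\begin{equation}
\sum_c|r_c|\geq\sum_c(2g_c-1)r_c\geq2\nu\big(1-\epsilon-\tfrac12\big)=\nu\Delta.
\end{equation}
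The device reactions therefore satisfy $\sum|v^+-v^-|\geq\nu\Delta$, while $\sum(v^++v^-)=n\nu$. Each contributes $2(v^++v^-)\,y\artanh y$ to $\sigma_{\rm D}$, where $y=|v^+-v^-|/(v^++v^-)$. The function $y\artanh y$ is convex and increasing on $[0,1)$. As in the externally driven case \cite{Dechant}, Jensen's inequality now gives
\begin{equation}
\sigma_{\rm D}/\nu\geq h_n(\Delta).
\label{eq:second}
\end{equation}
Inserting Eqs.~\ref{eq:first} and \ref{eq:second} into Eq.~\ref{eq:split} completes the proof of Eq.~\ref{eq:main}.

The derivation of Eq.~\ref{eq:first} used the bits only to show that blank and ready distributions are a distance $L$ apart. It therefore holds for any finite device, with $L$ the least Fisher--Rao distance between those distributions. In particular, it covers cycles that erase a bit and then randomise it.

\section{What we learn from an explicit controller}

\subsection{A driven clock is not worth its fuel until it is shared}

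Let $M$ devices, which do not interact with each other, share one controller and its blank and ready states. Each device forms a Markov process with the controller, so each obeys Eq.~\ref{eq:main}, while $A$ is paid only once. The ring can serve all $M$ devices together. The infimum of the total dissipation per cycle, over all machines and speeds, is thus exactly
\begin{equation}
\Sigma_{\min}=\min_{a\geq0}\frac{a^2+\lambda}{\phi(a)},\qquad\lambda=ML^2.
\label{eq:total}
\end{equation}
If $\lambda\leq12$, the inequality $\phi(a)\leq1+a^2/12$ shows that the minimum lies at $a=0$:
\begin{equation}
\Sigma_{\min}=ML^2\qquad\text{for }ML^2\leq12.
\end{equation}
If $\lambda>12$, the expansion $\lambda+(1-\lambda/12)a^2+O(a^4)$ shows that some driving is strictly better than none.

For a perfect copy, $L^2\to\pi^2/4$ and the threshold lies at $M=48/\pi^2\approx4.86$. Up to four devices are best served by a controller that diffuses without bias, at a cost of $(\pi^2/4)k_{\rm B}T\approx2.47\,k_{\rm B}T$ each. Fuel does suppress wasteful backtracking, but since $\eta(A)\geq1-A/12$, each unit of fuel saves at most $\pi^2/48$ per device.

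\subsection{Parallel operation closes the gap, but slowly}

It was argued in \cite{OBW} that the cost of a protocol becomes negligible when the protocol is applied to many systems at once. We can now say how quickly. From $\phi(a)^2=a^2/4+(a/2)^2/\sinh^2(a/2)$, we have $a/2\leq\phi(a)\leq\sqrt{1+a^2/4}$. Inserting these bounds into Eq.~\ref{eq:total} and minimising gives, for $\lambda\geq4$,
\begin{equation}
4\sqrt{\lambda-4}\leq\Sigma_{\min}\leq4\sqrt\lambda.
\label{eq:largeM}
\end{equation}
The cost per perfect copy therefore falls as $2\pi/\sqrt M$. No controller, however elaborate, improves on the square-root scaling of Machta's model.

We can also answer the question about finite time. By Eq.~\ref{eq:main}, an autonomous machine dissipates at least $\Sigma_{\min}/M$ more per device than the best external protocol with the same $n$. For one device this gap is at least $L^2$ {\it at every speed}. Conversely, taking $a=\sqrt M$ in the ring gives $A/M\leq2/\sqrt M$ and $\eta\leq2/\sqrt M$. By Eqs.~\ref{eq:upper} and \ref{eq:largeM}, at any fixed $n>\Delta$ the smallest gap per device is of order exactly $M^{-1/2}$.

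\subsection{Net progress costs more than repetition}

An undriven ring completes cycles, but it runs Szilard's sequence backwards as often as forwards. Suppose that we want net turns instead. In an arbitrary controller, designate any set $\Gamma$ of passages as measurements, for example those whose intermediate states all freeze the data. Measurements are made, net of those undone, at the rate
\begin{equation}
J=\sum_{\gamma\in\Gamma}(j_\gamma-j_{\bar\gamma})=\sum_{\gamma\in\Gamma}\omega_\gamma S_\gamma,
\end{equation}
which we take to be positive. For the Szilard ring this is $\alpha-\beta$, as before. By Eq.~\ref{eq:nuOmega}, the other passages carry a net rate $-J$, so $\sum\omega_\gamma|S_\gamma|\geq2J$. The Cauchy--Schwarz inequality with Eqs.~\ref{eq:ellOmega} and \ref{eq:sigmaOmega} gives $4J^2\leq\Omega\,\sigma_{\rm C}\leq\ell\,\sigma_{\rm C}/L^2$. The costs per net turn, $A_{\rm net}=\sigma_{\rm C}/J$ and $w_{\rm net}=\dot W/J$, therefore satisfy
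\begin{equation}
A_{\rm net}\,w_{\rm net}\geq4L^2,\qquad A_{\rm net}+Mw_{\rm net}\geq4L\sqrt M.
\label{eq:net}
\end{equation}
The ring has $A_{\rm net}=2a$ and, by Eq.~\ref{eq:inout}, $w_{\rm net}\to2L^2/a$. It approaches the first bound for every $a>0$, and the second at $a=L\sqrt M$. The least dissipation per net turn of a single Szilard engine thus tends to $2\pi k_{\rm B}T$ as its measurement becomes perfect.

The value $4L$ is Machta's $2L$, counted once for each leg. Eq.~\ref{eq:net} extends his result to controllers of any topology, step size and speed, with $L$ measured between the distributions that the device actually attains. Eq.~\ref{eq:total} shows that it is not the limit for completing an operation. A single copier can make and undo a perfect copy for $\pi^2/4$, which is less than $40\%$ of $2\pi$.

\section{Conclusion}

We have replaced the external agent of the molecular Szilard engine by a molecule, and found the exact trade-off between the fuel that any such controller consumes and the work that it wastes in the device. The proof rests on one property of Markov networks, Eq.~\ref{eq:squares}: with logarithmic means as conductances, eliminating a state never increases the dissipated power. No network therefore outperforms a uniform ring with many states in the slow limit. The resulting costs are unrelated to erasure, which our engine never performs. They arise because the device cannot anticipate the jumps of its controller.

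The absence of feedback is essential. If a ready controller binds preferentially to agreeing bits, the whole machine can wander between blank and ready states at equilibrium, at no cost. The correlation is then held in place by the binding, and is not a persistent copy. We have also assumed Markov jump dynamics, which excludes inertial and coherent quantum controllers. Our construction shares the idealisations of \cite{OBW}, in that its catalysts are perfectly specific and never sequestered, and we have placed no limit on the controller's own jump rates.

Two quantitative questions remain open. At finite $n$, the optimal work lies between Eqs.~\ref{eq:main} and \ref{eq:upper}, which meet as $n\to\infty$ or $A\to\infty$ but not in between. One might also count only those cycles in which a measurement is followed by exploitation, without subtracting reversed turns. Eq.~\ref{eq:total} is still a lower bound on the cost of such a cycle. They make up a fraction $(1+e^{-a})^{-2}$ of the ring's cycles, so the bound is asymptotically exact for many devices, but we have not determined the optimum for a few.

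\end{document}
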